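\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp stability of extensions of Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ map a subset $X$ of a Hilbert space into a Hilbert space $Y$. We determine how much the uniform distance to $v$ may have to grow when a $1$-Lipschitz map is extended from a subset of $X$ to $X$. It is known that it never has to grow if and only if $v$ satisfies certain barycentric inequalities. Let $D$ be the least additive error with which these inequalities hold. We prove that the worst growth is exactly $D$ if $\dim Y=1$ or if $X$ is the whole space, and that it lies between $D$ and $21D$ if $\dim Y=2$. In general it lies between $D$ and $\frac12D\log_2(2+\diam X/D)+\frac32D$. The logarithm is necessary in every dimension from three on, and the factor $\frac12$ is optimal in infinite dimension.
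\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ and $Y\neq\{0\}$ are real Hilbert spaces and $X\subset Z$ is non-empty. A map is $1$-Lipschitz if it does not increase distances. Our starting point is the theorem of Kirszbraun \cite{Kirszbraun}, in the form given by Valentine \cite{Valentine}.

\begin{thm}\label{thm:Kirszbraun}
Every $1$-Lipschitz map from a subset of $Z$ to $Y$ is the restriction of a $1$-Lipschitz map from $Z$ to $Y$.
\end{thm}

Kopeck\'a \cite{Kopecka} and Kopeck\'a and Reich \cite{KR} showed that the extension can be chosen to depend continuously on the map in the uniform norm. Ciosmak \cite{C21} studied the rate of this continuity, and asked when a map can be extended without moving any farther from a given map $v\colon X\to Y$. Write $\norm{f}_A=\sup_{x\in A}\norm{f(x)}$ and consider
\begin{equation}\label{eqn:E}
E(v)=\sup_{A,u}\,\inf_{\tilde u}\big(\norm{\tilde u-v}_X-\norm{u-v}_A\big).
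\end{equation}
Here $A\subset X$ is non-empty, $u\colon A\to Y$ is $1$-Lipschitz with $\norm{u-v}_A<\infty$, and $\tilde u$ runs over the $1$-Lipschitz extensions of $u$ to $X$. The infimum is attained, by weak compactness. The main theorem of that paper, \cite[Theorem 3.9]{C21}, says that for $X=Z$ and $\dim Y\geq2$ we have $E(v)=0$ if and only if $v$ is affine and $1$-Lipschitz.

On other sets, affinity is replaced by a family of inequalities. For $x\in X$, a finitely supported probability measure $\nu$ on $X$ and a map $f$ on $X$, put
\begin{equation*}
\Delta_{x,\nu}f=f(x)-\int f\,d\nu .
\end{equation*}
Let $\iota\colon X\to Z$ be the inclusion. We call
\begin{equation*}
D(v)=\sup\big\{\norm{\Delta_{x,\nu}v}-\norm{\Delta_{x,\nu}\iota}\mid x\in X,\ \nu\text{ has at most }\dim Y\text{ atoms}\big\}
\end{equation*}
the \emph{barycentric defect} of $v$. It is non-negative. In \cite{C24} it is shown, by means of Minty's theorem \cite{Minty}, that $D(v)=0$ implies $E(v)=0$, and the converse is proved when $\dim Y\leq3$ or $X$ is convex. The converse in general, which had been conjectured by Ciosmak, was recently proved by him in \cite{C26}. Thus
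\begin{equation}\label{eqn:known}
E(v)=0\text{ if and only if }D(v)=0.
\end{equation}
These results give no upper bound for $E(v)$ in terms of a positive defect. Their proofs extend $u$ one point at a time, and an error would be incurred anew at every point.

In this paper we find the sharp quantitative form of (\ref{eqn:known}) in every dimension. We prove that for every map $v\colon X\to Y$
\begin{equation}\label{eqn:main}
D(v)\leq E(v)\leq
\begin{cases}
D(v)&\text{if }\dim Y=1\text{ or }X=Z,\\[2pt]
21D(v)&\text{if }\dim Y=2,\\[2pt]
\frac12D(v)\log_2\Big(2+\frac{\diam X}{D(v)}\Big)+\frac32D(v)&\text{in all cases.}
\end{cases}
\end{equation}
The last expression is read as zero if $D(v)=0$, so (\ref{eqn:main}) contains (\ref{eqn:known}).

In \S\ref{S:sharp} we prove the lower bound and the logarithmic upper bound. Theorem \ref{thm:sharp} shows that the latter has the right order whenever $\dim Y\geq3$, even for $1$-Lipschitz $v$. It also shows that for infinite-dimensional $Y$
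\begin{equation*}
\sup\big\{E(v)\mid \diam X\leq1,\ D(v)\leq\epsilon\big\}=\Big(\frac12+o(1)\Big)\epsilon\log_2\frac1\epsilon\quad\text{as }\epsilon\to0,
\end{equation*}
where $Z$ is allowed to vary.

In \S\ref{S:linear} we treat the cases in which the logarithm is absent. Together with the examples, they show that $E(v)$ is bounded by a function of $D(v)$ alone precisely when $\dim Y\leq2$. For $X=Z$ we compute $E(v)$ exactly, as a distance from $v$ to the linear contractions. We do not determine the best constants for finite $\dim Y\geq2$.

Let us indicate the origin of the methods. The lower bound uses the test maps of \cite{C26}; we only take care to retain the size of the violation. The upper bounds treat all points at once, by convex duality, which produces a weighted graph. The use of duality and of reversible Markov chains in Lipschitz extension is due to Ball \cite{Ball}, see also \cite{MN}, and our smoothing step is a variant of his use of the resolvent. The main step resembles repeated squaring of a Markov chain. It is carried out with the classical star--mesh transformation of electrical networks, after splitting each star so that only measures with at most $\dim Y$ atoms are tested. For $X=Z$ we use the limit argument of Hyers \cite{Hyers}.

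\section{Sharp rate of stability of extensions}\label{S:sharp}

We write $\Delta$ for $\Delta_{x,\nu}$ when no confusion can arise. We shall often use the identity
\begin{equation}\label{eqn:var}
\begin{aligned}
&\int\langle f(x)-f(y),g(x)-g(y)\rangle\,d\nu(y)\\
&\qquad=\langle\Delta f,\Delta g\rangle+\frac12\iint\langle f(y)-f(z),g(y)-g(z)\rangle\,d\nu(y)\,d\nu(z).
\end{aligned}
\end{equation}
A pair $\{x,y\}$ is \emph{tight} for $f$ if $\norm{f(x)-f(y)}=\norm{x-y}$.

\begin{lem}\label{lem:tight}
Let $f\colon X\to Y$ be $1$-Lipschitz.
\begin{enumerate}[i)]
\item If $f$ is an isometry on $\supp\nu$, then $\norm{\Delta_{x,\nu}f}\leq\norm{\Delta_{x,\nu}\iota}$.
\item If $\{x,y\}$ is tight for all $y\in\supp\nu$, then $\norm{\Delta_{x,\nu}\iota}\leq\norm{\Delta_{x,\nu}f}$. If moreover $\Delta_{x,\nu}f=0$, then $f$ is an isometry on $\supp\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi(y,z)=\norm{y-z}^2-\norm{f(y)-f(z)}^2\geq0$. By (\ref{eqn:var}),
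\begin{equation*}
\int\psi(x,\cdot)\,d\nu=\norm{\Delta\iota}^2-\norm{\Delta f}^2+\frac12\iint\psi\,d\nu\,d\nu .
\end{equation*}
All the assertions follow.
\end{proof}

\subsection{The lower bound}

\begin{pro}\label{pro:lower}
For every $v\colon X\to Y$ we have $D(v)\leq E(v)$.
\end{pro}
\begin{proof}
Let $\nu$ have at most $\dim Y$ atoms and let $\gamma=\norm{\Delta_{x,\nu}v}-\norm{\Delta_{x,\nu}\iota}>0$. Let $e$ be the unit vector in the direction of $\Delta_{x,\nu}v$ and let $f=\langle v,e\rangle$. Consider
\begin{equation*}
\Delta_{x,\eta}f-\langle p,\Delta_{x,\eta}\iota\rangle,
\end{equation*}
to be maximised over probability measures $\eta$ on $\supp\nu$ and minimised over $p$ in the unit ball of the span of $\{x\}\cup\supp\nu$. By the minimax theorem there is a saddle point $(\eta,p)$. Optimality of $\eta$ shows that $f-\langle p,\cdot\rangle$ is constant on $A=\supp\eta$. The value of the game is $\Delta_{x,\eta}f-\norm{\Delta_{x,\eta}\iota}$, and it is at least $\gamma$.

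The quadratic form $\norm{\cdot}^2-\langle p,\cdot\rangle^2$ is non-negative and $A$ has at most $\dim Y$ points. Hence there is $b\colon A\to e^\perp$ with
\begin{equation*}
\norm{b(y)-b(z)}^2=\norm{y-z}^2-\langle p,y-z\rangle^2 .
\end{equation*}
For $t>0$ the map $u=(f-t)e+b$ is an isometry on $A$, and $\norm{u-v}_A^2\leq t^2+C$ with $C$ independent of $t$. By Lemma \ref{lem:tight}, every $1$-Lipschitz extension satisfies
\begin{equation*}
\langle\tilde u(x),e\rangle\leq\int f\,d\eta-t+\norm{\Delta_{x,\eta}\iota}\leq f(x)-t-\gamma .
\end{equation*}
Thus $E(v)\geq t+\gamma-\sqrt{t^2+C}$. Let $t\to\infty$.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{thm:upper}
If $\diam X\leq R$ and $D(v)\leq D$, where $0<D<\infty$, then
\begin{equation*}
E(v)\leq\frac D2\log_2\Big(2+\frac RD\Big)+\frac32D .
\end{equation*}
If $D(v)=0$, then $E(v)=0$, whether or not $X$ is bounded.
\end{thm}

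A \emph{network} on a finite set is a symmetric non-negative function $c$ of two of its points. Loops, that is positive values $c(x,x)$, are allowed. We put
\begin{gather*}
\deg_c(x)=\sum_yc(x,y),\qquad L_cf(x)=\sum_yc(x,y)\big(f(x)-f(y)\big),\\
\En_c(f,g)=\frac12\sum_{x,y}c(x,y)\langle f(x)-f(y),g(x)-g(y)\rangle=\sum_x\langle L_cf(x),g(x)\rangle,
\end{gather*}
and $\En_c(f)=\En_c(f,f)$. From now on $F$ denotes $X\setminus A$.

\begin{lem}\label{lem:dual}
Let $u\colon A\to Y$ be $1$-Lipschitz and let $\norm{u-v}_A\leq\delta\leq\rho$. Suppose that no $1$-Lipschitz extension of $u$ is within uniform distance $\rho$ of $v$. Then we may replace $X$ by a finite subset meeting $A$, dilate it by a factor $1+\epsilon$ with $\epsilon>0$ as small as we please, and replace $Y$, if it is infinite-dimensional, by a finite-dimensional subspace, so that the following holds. There exist a $1$-Lipschitz extension $\tilde u$, a number $r>\rho$, a network $c$ on $X$ and a probability measure $\mu$ on $F$ such that, with $w=v-\tilde u$,
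\begin{enumerate}[i)]
\item $\norm{w}\leq r$ on $F$, with equality on $\supp\mu$,
\item $c(x,y)>0$ only if $x\neq y$ and $\{x,y\}$ is tight for $\tilde u$,
\item $L_c\tilde u(x)=\mu(x)w(x)$ for $x\in F$.
\end{enumerate}
These replacements do not increase $D(v)$.
\end{lem}
\begin{proof}
The maps $f\colon X\to Y$ with $f|_A=u$ and $\norm{f-v}_X\leq\rho$ form a compact set in the product of the weak topologies. The conditions $\norm{f(x)-f(y)}\leq(1+\epsilon)\norm{x-y}$, for $x,y\in X$ and $\epsilon>0$, are closed and cannot all hold. So finitely many of them cannot all hold. This gives the finite set and the dilation. If $\dim Y=\infty$, pass to a non-zero finite-dimensional subspace containing the values of $u$ and $v$. Clearly $D(v)$ does not increase.

Now minimise $s$ over the pairs $(f,s)$ such that $f|_A=u$, $\norm{f(x)-v(x)}^2\leq s$ on $F$, and $\norm{f(x)-f(y)}^2\leq\norm{x-y}^2$ for distinct $x,y$ not both in $A$. This is a finite-dimensional convex problem, with a minimiser $(\tilde u,r^2)$, $r>\rho$. Owing to the dilation, Theorem \ref{thm:Kirszbraun} gives an extension with Lipschitz constant less than one, so Slater's condition holds. The Kuhn--Tucker multipliers, see \cite[\S28]{Rockafellar}, are the required $\mu$ and $c$.
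\end{proof}

The next lemma is what allows us to test only measures with few atoms.

\begin{lem}\label{lem:split}
Let $\dim Y=m<\infty$, $\phi\colon X\to Y$ and $x\in X$. Every finitely supported probability measure $\nu$ is a finite convex combination $\sum_ip_i\nu_i$ of probability measures such that
\begin{equation*}
\Delta_{x,\nu_i}\phi=\lambda_i\Delta_{x,\nu}\phi,\qquad\lambda_i\geq0,\qquad\sum_ip_i\lambda_i=1,
\end{equation*}
and for each $i$ either $\Delta_{x,\nu_i}\phi=0$ or $\nu_i$ has at most $m$ atoms.
\end{lem}
\begin{proof}
If $z=\Delta_{x,\nu}\phi$ vanishes, take the trivial combination. Otherwise write $\nu$ as a convex combination of vertices of the polytope of probability measures $\eta$ on $\supp\nu$ with $\Delta_{x,\eta}\phi\in[0,\infty)z$. A vertex with $\Delta_{x,\eta}\phi\neq0$ is also a vertex of the polytope defined by $\Delta_{x,\eta}\phi\in\R z$. The latter is cut out of a simplex by $m-1$ linear equations, so its vertices have at most $m$ atoms.
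\end{proof}

The following estimate is the core of the proof. One may think of $L_c\phi$ as a load. At each step half of the load at each point of $F$ is passed to its neighbours, at a price $D$ per unit of load.

\begin{pro}\label{pro:transport}
Let $X$ be finite, $\dim Y<\infty$ and $D(v)\leq D$. Let $c$ be a network on $X$. Let $\phi\colon X\to Y$ be $1$-Lipschitz on $A$, with $\norm{v-\phi}_A\leq\delta$ and $\diam\phi(X)\leq B$. Put $M=\sum_{x\in F}\norm{L_c\phi(x)}$ and $K=\sum_{x\in F}\deg_c(x)$. Then
\begin{equation*}
\En_c(\iota)-\En_c(\phi)\geq2\sum_{x\in F}\langle L_c\phi(x),v(x)-\phi(x)\rangle-2\delta M-D\sum_{j=0}^\infty\min\{M,2^{-j}KB\}.
\end{equation*}
\end{pro}
\begin{proof}
We define networks $c_0=c,c_1,\dotsc$, and write $d_j,L_j,\En_j$ for the associated degrees, operators and forms. For $x\in F$ with $d_j(x)>0$ apply Lemma \ref{lem:split} to $\nu=c_j(x,\cdot)/d_j(x)$, obtaining $p_{x,i},\nu_{x,i},\lambda_{x,i}$. Points with $d_j(x)=0$ are omitted from the sums over $x$ and $i$ below. Set
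\begin{equation*}
c_{j+1}(y,z)=\frac{\mathbf 1_A(y)+\mathbf 1_A(z)}2\,c_j(y,z)+\frac12\sum_{x\in F}d_j(x)\sum_ip_{x,i}\,\nu_{x,i}(y)\nu_{x,i}(z).
\end{equation*}
Summing over $z$ gives $d_{j+1}=d_j/2$ on $F$. Write $\Delta_{x,i}$ for $\Delta_{x,\nu_{x,i}}$. By (\ref{eqn:var}), for all $f,g$,
\begin{equation}\label{eqn:step}
\En_j(f,g)-\En_{j+1}(f,g)=\frac12\sum_{x\in F}d_j(x)\sum_ip_{x,i}\langle\Delta_{x,i}f,\Delta_{x,i}g\rangle .
\end{equation}

Take $f=\phi$ here. Since $d_j(x)\Delta_{x,i}\phi=\lambda_{x,i}L_j\phi(x)$ and $g$ is arbitrary,
\begin{equation}\label{eqn:load}
L_{j+1}\phi(y)=\Big(1-\frac12\mathbf 1_F(y)\Big)L_j\phi(y)+\frac12\sum_{x\in F}\pi_x(y)L_j\phi(x),
\end{equation}
where $\pi_x=\sum_ip_{x,i}\lambda_{x,i}\nu_{x,i}$ is a probability measure. Let
\begin{equation*}
M_j=\sum_{x\in F}\norm{L_j\phi(x)},\qquad T_j=\sum_{x\in A}\norm{L_j\phi(x)-L_0\phi(x)}.
\end{equation*}
By (\ref{eqn:load}) the sequence $M_j+T_j$ does not increase. Together with $d_j=2^{-j}d_0$ on $F$, this gives
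\begin{equation}\label{eqn:M}
T_j\leq M,\qquad M_j\leq\min\{M,2^{-j}KB\}.
\end{equation}

Let $q=v-\phi$. We claim that for each $\Delta=\Delta_{x,i}$
\begin{equation}\label{eqn:key}
\norm{\Delta\iota}^2-\norm{\Delta\phi}^2-2\langle\Delta\phi,\Delta q\rangle\geq-2D\norm{\Delta\phi}.
\end{equation}
This is trivial if $\Delta\phi=0$. Otherwise $\nu_{x,i}$ has at most $\dim Y$ atoms, and (\ref{eqn:key}) follows from
\begin{equation*}
2\langle\Delta\phi,\Delta v\rangle\leq2\norm{\Delta\phi}\big(\norm{\Delta\iota}+D\big)\leq\norm{\Delta\phi}^2+\norm{\Delta\iota}^2+2D\norm{\Delta\phi}.
\end{equation*}
By (\ref{eqn:step}) and (\ref{eqn:key}), the numbers $\Psi_j=\En_j(\iota)-\En_j(\phi)-2\En_j(\phi,q)$ satisfy $\Psi_j-\Psi_{j+1}\geq-DM_j$. Therefore
\begin{equation*}
\En_0(\iota)-\En_0(\phi)\geq\big(\En_n(\iota)-\En_n(\phi)\big)+2\big(\En_0(\phi,q)-\En_n(\phi,q)\big)-D\sum_{j<n}M_j .
\end{equation*}
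Let $n\to\infty$. The first bracket is at least $-o(1)$, because $\phi$ is $1$-Lipschitz on $A$ and the weights of the pairs that meet $F$ tend to zero. The second is at least
\begin{equation*}
\sum_{x\in F}\langle L_0\phi(x),q(x)\rangle-M_n\norm{q}_X-\delta T_n .
\end{equation*}
Now use (\ref{eqn:M}).
\end{proof}

Applied directly to $\tilde u$, the proposition would lose too much, since the degrees in Lemma \ref{lem:dual} are not controlled. We therefore smooth the network first.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\delta=\norm{u-v}_A$ and suppose that no extension is within distance $\rho\geq\delta$ of $v$. Pass to the situation of Lemma \ref{lem:dual} and let $R'$ be the diameter of the new set $X$. We shall show that for all $s>0$ and all $D\geq D(v)$
\begin{equation}\label{eqn:goal}
r-\delta\leq\frac s2+D+\frac D2\log_2\Big(2+\frac{R'}s\Big).
\end{equation}
As $r>\rho$ and $R'\leq(1+\epsilon)R$, the first assertion follows with $s=D$. The second follows with $D=0$ and $s\to0$.

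Put $\theta=s/r$. For each $x\in F$ add a new vertex $x'$, joined only to $x$, with weight $\mu(x)/\theta$. Set $\iota(x')=x$, and let $\phi=\tilde u$ on $X$ and $\phi(x')=\tilde u(x)+\theta w(x)$. By Lemma \ref{lem:dual}, in the enlarged network
\begin{equation*}
L\phi(x)=0,\qquad L\phi(x')=\mu(x)w(x),\qquad\deg(x')=\mu(x)/\theta\qquad\text{for }x\in F,
\end{equation*}
and $\En(\iota)-\En(\phi)=-\theta r^2$.

Now remove the vertices $x\in F$ one after another. At each step let $\kappa$ be the total weight of the edges from $x$ to the other vertices. If $\kappa>0$, let $\kappa\nu$ be the measure formed by these weights, and add $\kappa\nu\otimes\nu$ to the network as $x$ is deleted. The remaining degrees do not change. By (\ref{eqn:var}), $\En(f,g)$ decreases by $\kappa\langle\Delta_{x,\nu}f,\Delta_{x,\nu}g\rangle$. Since $\kappa\Delta_{x,\nu}\phi=L\phi(x)=0$, neither $\En(\phi)$ nor the remaining values of $L\phi$ change, while $\En(\iota)$ does not increase.

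Finally rename each $x'$ as $x$. We obtain a network $c'$ on $X$, and a map $\phi$ equal to $u$ on $A$ and to $\tilde u+\theta w$ on $F$, such that
\begin{equation*}
\En_{c'}(\iota)-\En_{c'}(\phi)\leq-\theta r^2,\qquad\text{and}\qquad L_{c'}\phi=\mu w,\quad\deg_{c'}=\mu/\theta\quad\text{on }F.
\end{equation*}
Proposition \ref{pro:transport} applies with $M=r$, $K=r/s$ and $B=R'+2s$. As $v-\phi=(1-\theta)w$ on $F$, it gives
\begin{equation*}
-\theta r^2\geq2(1-\theta)r^2-2\delta r-Dr\sum_{j=0}^\infty\min\Big\{1,2^{-j}\Big(2+\frac{R'}s\Big)\Big\}.
\end{equation*}
Write $2+R'/s=2^{n+t}$ with $n$ an integer and $0\leq t<1$. The sum equals $n+1+2^t\leq n+t+2$. Dividing by $2r$ yields (\ref{eqn:goal}).
\end{proof}

\subsection{Sharpness}

\begin{thm}\label{thm:sharp}
Let $\dim Y\geq3$. There is an absolute constant $a>0$ such that for all small $\epsilon>0$ there exist $X\subset\R^2$ with $\diam X\leq1$ and a $1$-Lipschitz map $v\colon X\to Y$ with
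\begin{equation*}
D(v)\leq\epsilon\quad\text{and}\quad E(v)\geq a\,\epsilon\log_2(1/\epsilon).
\end{equation*}
If $\dim Y=\infty$ and $X$ may lie in any Euclidean space, then $a$ can be replaced by $\frac12-o(1)$ as $\epsilon\to0$.
\end{thm}

In both examples below $v$ oscillates at many scales, in a direction of its own. The curvature of $X$ hides each scale from the defect, but the scales add up in the energy of an extension. We bound the defect for measures with any number of atoms.

\begin{exa}\label{exa:parabola}
Let $J$ be a positive integer, $\ell=1/(200J)$, $\kappa=2^{-J}\ell$ and $\lambda=\sqrt{1-2\kappa^2J^2}$. On $[0,1]$ let
\begin{equation*}
h(t)=\ell t(1-t),\qquad g(t)=\frac\kappa\pi\sum_{j=1}^J2^{-j}\sin(2^j\pi t).
\end{equation*}
Then $\abs{g'}\leq\kappa J$, $\abs{g''}\leq2\pi\ell$ and $\int_0^1(g')^2=\kappa^2J/2$. Let $X$ be the graph of $h$, so that $\diam X\leq2$, and define
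\begin{equation*}
v(t,h(t))=(\lambda t,h(t),g(t))\in\R^3\subset Y .
\end{equation*}
This map is $1$-Lipschitz. Let $A$ consist of the two endpoints of $X$ and let $u(t,0)=(t,0,0)$ there. Then $\norm{u-v}_A=1-\lambda\leq2\kappa^2J^2=\kappa^2J/(100\ell)$.

To bound the defect, identify $X$ with $[0,1]$ and fix $t$ and $\nu$. Put $b=\int(s-t)\,d\nu(s)$, $\sigma^2=\int(s-t)^2\,d\nu(s)$ and $\zeta=\norm{\Delta\iota}$. Since $\Delta\iota=-(b,h'(t)b-\ell\sigma^2)$, we have $\abs b\leq\zeta$ and $\ell\sigma^2\leq2\zeta$. Estimate each summand of $g$ by Taylor's formula or by its supremum. With $a_j=2^{j-1}\pi$ we get
\begin{equation*}
\abs{\Delta g}\leq\kappa J\abs b+\kappa\sum_j\min\{a_j\sigma^2,1/a_j\}\leq\kappa J\abs b+4\kappa\sigma .
\end{equation*}
Hence
\begin{equation*}
\norm{\Delta v}^2=\zeta^2-2\kappa^2J^2b^2+\abs{\Delta g}^2\leq\zeta^2+32\kappa^2\sigma^2\leq(\zeta+32\kappa^2/\ell)^2,
\end{equation*}
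and $D(v)\leq\epsilon_J$, where $\epsilon_J=32\kappa^2/\ell$.

Let $\tilde u$ be a $1$-Lipschitz extension of $u$ and let $r=\norm{\tilde u-v}_X$. Its three coordinates in $\R^3$, as functions $f_1,f_2,f_3$ of $t$, satisfy $\sum_i(f_i')^2\leq1+(h')^2$ almost everywhere. Also $\int(f_1')^2\geq1$, because of the values at the endpoints. So
\begin{equation*}
\int(h')^2\geq\int(f_2')^2+\int(f_3')^2\geq\int\Big((h')^2+2h'(f_2-h)'+(g')^2+2g'(f_3-g)'\Big).
\end{equation*}
The functions $f_2-h$ and $f_3-g$ vanish at the endpoints and are bounded by $r$. Integration by parts gives $\kappa^2J/2\leq2r(2\ell+2\pi\ell)\leq17\ell r$. Therefore
\begin{equation*}
E(v)\geq\Big(\frac1{34}-\frac1{100}\Big)\frac{\kappa^2J}\ell\geq\frac{J\epsilon_J}{2000},\qquad\text{while}\quad\log_2(1/\epsilon_J)=(2+o(1))J .
\end{equation*}
\end{exa}

\begin{exa}\label{exa:cube}
Let $N$ be a large integer, $\ell=1/N$, $\kappa^2=N^{-5}e^{-N}$, $\lambda^2=1-\kappa^2N/4$, and
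\begin{equation*}
\omega(t)=\int_N^{Ne^N}(1-e^{-st})\frac{ds}{s^2}.
\end{equation*}
The function $\omega$ is concave and increasing, hence subadditive. We have $\omega'(0)=N$, and $\omega(t)\leq2\sqrt{t/N}$ because $1-e^{-st}\leq\sqrt{st}$. By the Cauchy--Schwarz inequality and the formula $\int_0^\infty(1-e^{-s})^2s^{-2}\,ds=2\ln2$,
\begin{equation}\label{eqn:omega}
\omega(t)+\omega(t')-\omega(t+t')=\int_N^{Ne^N}(1-e^{-st})(1-e^{-st'})\frac{ds}{s^2}\leq2\ln2\,\sqrt{tt'} .
\end{equation}
Choose $n$ with $n\omega(1/n)\geq N-1$. Let $S=\{\pm n^{-1/2}\}^n$ and let $d(y,z)=\norm{y-z}^2/4$ be the normalised Hamming distance on $S$. Gaussian kernels are positive definite, so there is a map $g$ from $S$ to a Euclidean space with $\langle g(y),g(z)\rangle=\frac12\int_N^{Ne^N}e^{-sd(y,z)}s^{-2}\,ds$. Then
\begin{equation*}
\norm{g(y)}^2\leq\frac1{2N},\qquad\norm{g(y)-g(z)}^2=\omega(d(y,z))\leq Nd(y,z).
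\end{equation*}
Let $A=2S\times\{-\ell\}$ and $X=(S\times\{0\})\cup A$, so that $\diam X=4$. For $y\in S$ define
\begin{gather*}
v(y,0)=(\lambda y,0,\kappa g(y)),\qquad v(2y,-\ell)=(2\lambda y,-\ell,0),\\
u(2y,-\ell)=(2y,-\ell,0).
\end{gather*}
We regard the target as a subspace of an infinite-dimensional $Y$. The bounds on $g$, the choice of $\lambda$ and the inequality $\norm{2y-z}\geq1$ for $y,z\in S$ show that $v$ is $1$-Lipschitz. Moreover $\norm{u-v}_A=2(1-\lambda)\leq\kappa^2N/2$.

\emph{The defect.} Let $G(y,0)=g(y)$, and $G=0$ on $A$. Fix $x$ and $\nu$, and put $\zeta=\norm{\Delta\iota}$ and $q=\nu(A)$. Then $\norm{\Delta v}^2\leq\zeta^2+\kappa^2\norm{\Delta G}^2$. If $x\in A$, then $\zeta\geq\ell(1-q)$, so $\norm{\Delta G}^2\leq(1-q)/(2N)\leq\zeta/2$.

Suppose that $x=(y_0,0)$. Then $q\leq N\zeta$. Let $\nu'$ be the image of $\nu$ under the map sending $(y,0)$ and $(2y,-\ell)$ to $y$. Let $p_i$ be the $\nu'$-measure of the set of points that differ from $y_0$ in the $i$-th coordinate, and let $P^2=\frac1n\sum_ip_i^2$. The $i$-th coordinate of $\Delta\iota$, divided by that of $y_0$, is at least $2p_i-q$. Hence $2P\leq q+\zeta\leq(N+1)\zeta$.

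Write $d_y=d(y_0,y)$, and let $o(y,z)$ be the fraction of coordinates in which both $y$ and $z$ differ from $y_0$. Then $d(y,z)=d_y+d_z-2o(y,z)$. By subadditivity and (\ref{eqn:omega}),
\begin{equation*}
\begin{aligned}
\langle g(y_0)-g(y),g(y_0)-g(z)\rangle&=\tfrac12\big(\omega(d_y)+\omega(d_z)-\omega(d(y,z))\big)\\
&\leq\ln2\,\sqrt{d_yd_z}+\sqrt{2o(y,z)/N}.
\end{aligned}
\end{equation*}
As $\int d_y\,d\nu'\leq P$ and $\iint o\,d\nu'd\nu'=P^2$, we obtain
\begin{equation*}
\Big\lVert g(y_0)-\int g\,d\nu'\Big\rVert^2\leq\big(\ln2+\sqrt{2/N}\big)P .
\end{equation*}
The vector on the left differs from $\Delta G$ by at most $q/\sqrt{2N}\leq\sqrt{\zeta/2}$. Thus in both cases $\norm{\Delta G}^2\leq\gamma_N\zeta$, where $\gamma_N=(1+o(1))\frac12N\ln2$ depends only on $N$. It follows that
\begin{equation*}
D(v)\leq\epsilon_N,\qquad\text{where }\epsilon_N=\tfrac12\kappa^2\gamma_N=(1+o(1))\tfrac14\kappa^2N\ln2 .
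\end{equation*}

\emph{The extensions.} Let $\tilde u$ be a $1$-Lipschitz extension of $u$ and $r=\norm{\tilde u-v}_X$. Let $f_1(y),f_2(y),f_3(y)$ be the components of $\tilde u(y,0)$ in the three factors above. The vector $\tilde u(y,0)-u(2y,-\ell)$ has norm at most $\sqrt{1+\ell^2}$. Taking its inner product with $(-y,\ell,0)$ gives
\begin{equation}\label{eqn:tether}
1-\langle f_1(y),y\rangle\leq-\ell f_2(y)\leq\ell r .
\end{equation}
Let $\mathbb E$ be the average over $S$ and let $y^i$ be $y$ with its $i$-th sign changed. Put
\begin{equation*}
\Lambda f(y)=\frac12\sum_i\big(f(y)-f(y^i)\big),\qquad Q(f)=\mathbb E\langle\Lambda f,f\rangle=\frac14\sum_i\mathbb E\norm{f(y)-f(y^i)}^2 .
\end{equation*}
The identity map is fixed by $\Lambda$, and $Q(g)=n\omega(1/n)/4\geq(N-1)/4$. By the equality in (\ref{eqn:omega}), $2\omega(1/n)-\omega(2/n)\leq Ne^N/n^2$, whence
\begin{equation*}
\norm{\Lambda g(y)}^2=\frac14\Big(n\omega(1/n)+\frac{n(n-1)}2\big(2\omega(1/n)-\omega(2/n)\big)\Big)\leq Ne^N=\frac{\ell^4}{\kappa^2}.
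\end{equation*}
As $\tilde u$ is $1$-Lipschitz, $Q(f_1)+Q(f_3)\leq1$. Convexity of $Q$ and (\ref{eqn:tether}) give
\begin{gather*}
Q(f_1)\geq2\,\mathbb E\langle f_1(y),y\rangle-1\geq1-2\ell r,\\
Q(f_3)\geq\kappa^2Q(g)+2\kappa\,\mathbb E\langle\Lambda g,f_3-\kappa g\rangle\geq\kappa^2(N-1)/4-2\ell^2r .
\end{gather*}
Hence $r\geq(1-o(1))\kappa^2N^2/8$. Since $\norm{u-v}_A\leq\kappa^2N/2$,
\begin{equation*}
E(v)\geq(1-o(1))\frac{N\epsilon_N}{2\ln2},\qquad\text{while}\quad\ln(1/\epsilon_N)=(1+o(1))N .
\end{equation*}
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Dilating $X$ and the values of $v$ by a common factor multiplies $D(v)$ and $E(v)$ by that factor. Given a small $\epsilon$, take the largest $J$ with $\epsilon\leq\epsilon_J/4$ and dilate Example \ref{exa:parabola} by $\epsilon/\epsilon_J$. Then $\diam X\leq1$, $D(v)\leq\epsilon$, $E(v)\geq J\epsilon/2000$ and $\log_2(1/\epsilon)=(2+o(1))J$. The same argument applied to Example \ref{exa:cube} gives the second assertion.
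\end{proof}

In particular, after a further dilation, $E(v)$ can be arbitrarily large with $D(v)\leq1$ as soon as $\dim Y\geq3$.

\section{Cases of linear stability}\label{S:linear}

We now consider three situations in which the diameter of $X$ plays no role. In the proofs we write $D=D(v)$. By Proposition \ref{pro:lower} we may assume that it is finite.

\subsection{One-dimensional targets}

The truncation used in \cite[Proposition 3.8]{C21} gives the exact answer here.

\begin{pro}
If $Y=\R$, then $E(v)=D(v)$.
\end{pro}
\begin{proof}
The functions $v_+(x)=\sup_y(v(y)-\norm{x-y})$ and $v_-(x)=\inf_y(v(y)+\norm{x-y})$ are $1$-Lipschitz, and $v-D\leq v_-\leq v\leq v_+\leq v+D$. Let $\delta=\norm{u-v}_A$ and let $u_0$ be any $1$-Lipschitz extension of $u$. Then $\max\{\min\{u_0,v_++\delta\},v_--\delta\}$ is a $1$-Lipschitz extension within distance $\delta+D$ of $v$.
\end{proof}

\subsection{Two-dimensional targets}

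\begin{thm}\label{thm:plane}
If $\dim Y=2$, then $D(v)\leq E(v)\leq21D(v)$.
\end{thm}

The reason is that in the plane the network of Lemma \ref{lem:dual} can be replaced by a single chain. The vectors $\tau_k$ below are the tensions in its links.

\begin{lem}\label{lem:chain}
In the situation of Lemma \ref{lem:dual}, let $\dim Y=2$. There exist an interval of integers $I\supset\{0,1\}$, points $(x_k)_{k\in I}$ of $X$ and vectors $(\tau_k)_{k\in\mathbb Z}$ such that
\begin{enumerate}[i)]
\item if $k,k+1\in I$, then $\{x_k,x_{k+1}\}$ is a tight pair of distinct points and $\tau_k$ is a positive multiple of $\tilde u(x_{k+1})-\tilde u(x_k)$; otherwise $\tau_k=0$,
\item if $x_k\in F$, then $\norm{w(x_k)}=r$ and $\tau_{k-1}-\tau_k$ is a positive multiple of $w(x_k)$,
\item $x_1\in F$, and $\norm{\tau_k}\leq\norm{\tau_0}=1$ for all $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Keep $\tilde u$ fixed. Among the pairs $(c,\mu)$ that satisfy Lemma \ref{lem:dual}, choose one with the least $\sum_{x,y}c(x,y)$. An \emph{edge} is an ordered pair $(y,x)$ with $c(x,y)>0$. Put $f(y,x)=c(x,y)(\tilde u(x)-\tilde u(y))$.

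For fixed $x$, no non-trivial non-negative combination of the vectors $f(y,x)$, over the edges $(y,x)$, vanishes. Otherwise $\Delta_{x,\nu}\tilde u=0$ for some $\nu$ supported on the neighbours of $x$. By Lemma \ref{lem:tight}, all pairs in $\supp\nu$ are tight. For a small $t>0$, subtract $t\nu(y)$ from the weight of each pair $\{x,y\}$ and add $t\nu(y)\nu(z)$ to that of each pair $\{y,z\}$ with $y\neq z$. This preserves $L_c\tilde u$ and lowers the total weight, a contradiction.

Suppose that $x\in F$ has a neighbour. Since $\sum_yf(y,x)=\mu(x)w(x)$, it follows that $\mu(x)>0$, and so $\norm{w(x)}=r$. It also follows that
\begin{equation}\label{eqn:pointed}
\parbox{0.82\textwidth}{a non-trivial non-negative combination of the vectors $f(y,x)$ that lies in $\R w(x)$ is a positive multiple of $w(x)$.}
\end{equation}
Indeed, otherwise adding a non-negative multiple of $\sum_yf(y,x)$ would give zero.

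For such $x$ put $h(y,x)=\det(f(y,x),w(x))$, so that $\sum_yh(y,x)=0$. Call an edge $(y,x)$ \emph{terminal} if $x\in A$, or if $x\in F$ and $h(y,x)=0$. The \emph{successors} of a non-terminal edge $(y,x)$ are the edges $(x,z)$ with $h(y,x)h(z,x)<0$. The \emph{gain} of such a step is $\gamma=\abs{h(y,x)/h(z,x)}$. By (\ref{eqn:pointed}), $f(y,x)+\gamma f(z,x)$ is a positive multiple of $w(x)$. So is $f(y,x)$ itself, if $(y,x)$ is terminal and $x\in F$.

We claim that from any edge one can reach, through successors, either a terminal edge or a cycle whose product of gains is at most one. Suppose that no terminal edge can be reached. Let $H(x)=\frac12\sum_y\abs{h(y,x)}$, and walk at random, passing from $(y,x)$ to its successor $(x,z)$ with probability $\abs{h(z,x)}/H(x)$. The product of this probability and the gain is $\abs{h(y,x)}/H(x)$. These products form a matrix, indexed by the edges, whose column sums are at most one. The same is true of its powers. Hence the expected product of the gains in $k$ steps is at most the number of edges, for every $k$. If all reachable cycles had product greater than one, then the products along walks of length $k$ would tend to infinity uniformly. This proves the claim.

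Take an edge $(y,x)$ with $x\in F$; one exists since $\mu\neq0$ and $r>0$. Apply the claim to $(y,x)$ and to $(x,y)$. In each direction, stop at the terminal edge or go round the cycle forever. Joining the two walks gives a sequence $(x_k)_{k\in I}$. Let $\tau_k$ be $f(x_k,x_{k+1})$ multiplied by the product of the gains accumulated on the way from the initial edge to the edge between $x_k$ and $x_{k+1}$. Then i) and ii) hold, and $\sup_k\norm{\tau_k}$ is finite and attained. Every link has an endpoint in $F$. After shifting the indices, rescaling, and if necessary replacing $x_k,\tau_k$ by $x_{1-k},-\tau_{-k}$, we get iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that the upper bound fails. Then we are in the situation of Lemma \ref{lem:chain} with $r>\delta+21D$. We shall find a concave arc of the chain that violates the definition of $D$.

Let $e=w(x_1)/r$. Use orthonormal coordinates in which $e=(0,1)$ and $\tau_k=(H_k,V_k)$ with $H_0\geq0$. By ii) and iii), $V_0>0$, and $\langle\tau_0,w(x_0)\rangle<0$ if $x_0\in F$. So $\langle\tau_0,w(x_0)\rangle\leq\delta$ in any case. The pair $\{x_0,x_1\}$ is tight and $\norm{v(x_1)-v(x_0)}\leq\norm{x_1-x_0}+D$, whence $\langle\tau_0,w(x_1)-w(x_0)\rangle\leq D$. Thus $rV_0\leq\delta+D$, and
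\begin{equation*}
H_0^2=1-V_0^2\geq1-V_0>20D/r .
\end{equation*}
Let $s=\tan\beta$, where $\beta\in[0,\pi/2)$ and $\cos\beta=1-D/r>20/21$. Then
\begin{equation*}
9s^2\leq18\Big(\frac{21}{20}\Big)^2\frac Dr\leq\frac{20D}r,\qquad\text{so}\quad H_0>3s .
\end{equation*}

Call $k\in I$ \emph{steady} if $\langle w(x_k),e\rangle\geq r-D$. In that case $x_k\in F$, and $w(x_k)$ lies in the convex cone $C=\{(H,V)\mid\abs H\leq sV\}$. Let $I_0$ be the maximal interval of steady indices that contains $1$. If $k\in I_0$ or $k+1\in I_0$, then by ii) the vector $\tau_k-\tau_0$ lies in $C$ or in $-C$. So $\abs{H_k-H_0}\leq s\abs{V_k-V_0}\leq2s$, and
\begin{equation}\label{eqn:cone}
H_k>s\geq s\abs{V_k}.
\end{equation}
In particular $\tau_k\neq0$, so $I_0$ contains no endpoint of $I$. Write $\tilde u(x_k)=(\xi_k,\eta_k)$. By (\ref{eqn:cone}), $\xi_k<\xi_{k+1}$ for these $k$. As $X$ is finite, so is $I_0$. Thus $I_0=\{p+1,\dotsc,q-1\}$, where $p,q\in I$ are not steady.

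For $k\in I_0$ write $\tau_{k-1}-\tau_k=(H,V)\in C$. By (\ref{eqn:cone}),
\begin{equation*}
V_{k-1}H_k-V_kH_{k-1}=VH_k-HV_k\geq0 .
\end{equation*}
So the slopes $V_k/H_k$ do not increase, and $\eta_k$ is a concave function of $\xi_k$ for $p\leq k\leq q$. For $k\in I_0$ let $\nu_k$ be the measure on $\{x_{k-1},x_{k+1}\}$ for which $\Delta_{x_k,\nu_k}\tilde u$ is parallel to $e$. By Lemma \ref{lem:tight} and concavity,
\begin{equation*}
\norm{\Delta_{x_k,\nu_k}\iota}\leq\norm{\Delta_{x_k,\nu_k}\tilde u}=\langle\Delta_{x_k,\nu_k}\tilde u,e\rangle .
\end{equation*}
Hence, for every unit vector $z\in Z$, the sequence $\eta_k-\langle z,x_k\rangle$, $p\leq k\leq q$, is also a concave function of $\xi_k$.

Let $\nu$ be the measure on $\{x_p,x_q\}$ for which $\Delta_{x_1,\nu}\tilde u$ is parallel to $e$. Using the concavity just obtained for all $z$, we get $\norm{\Delta_{x_1,\nu}\iota}\leq\langle\Delta_{x_1,\nu}\tilde u,e\rangle$. As $\nu$ has two atoms,
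\begin{equation*}
r-\int\langle w,e\rangle\,d\nu=\langle\Delta_{x_1,\nu}v,e\rangle-\langle\Delta_{x_1,\nu}\tilde u,e\rangle\leq D .
\end{equation*}
This is impossible, since neither $p$ nor $q$ is steady.
\end{proof}

\subsection{Maps on the whole space}

We finish with the exact quantitative form of \cite[Theorem 3.9]{C21}. We use one implication of that theorem: if $T\colon Z\to Y$ is affine and $1$-Lipschitz, then every $1$-Lipschitz $u\colon A\to Y$ has a $1$-Lipschitz extension $\tilde u$ to $Z$ such that $\tilde u-T$ takes values in the closed convex hull of $(u-T)(A)$.

\begin{thm}
Let $\dim Y\geq2$ and $v\colon Z\to Y$. Then
\begin{equation*}
E(v)=D(v)=\inf\big\{\diam\,(v-T)(Z)\mid T\colon Z\to Y\text{ is linear and }\norm T\leq1\big\}.
\end{equation*}
\end{thm}
\begin{proof}
Let $T$ be a linear contraction, $b=\diam\,(v-T)(Z)$ and $\delta=\norm{u-v}_A$. For each $x\in Z$ the set $(u-T)(A)$ lies in the closed ball of radius $\delta+b$ about $v(x)-Tx$. So the extension described above satisfies $\norm{\tilde u-v}_Z\leq\delta+b$. Thus $E(v)\leq b$. In view of Proposition \ref{pro:lower}, it remains to find $T$ with $b\leq D$.

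For $x,h\in Z$ and $0<t<1$ we have $x+h=(1-t)x+t(x+h/t)$. Therefore
\begin{equation}\label{eqn:hyers}
\norm{v(x+h)-v(x)-t\big(v(x+h/t)-v(x)\big)}\leq D .
\end{equation}
The case $x=0$ shows that the maps $T_s(h)=(v(sh)-v(0))/s$ satisfy $\norm{T_s-T_{s'}}_Z\leq D/s$ for $0<s<s'$. So they converge to a map $T$ as $s\to\infty$. Since $D(T_s)\leq D/s$, the limit is $1$-Lipschitz and preserves midpoints. As $T(0)=0$, it is a linear contraction. Finally $\norm{v(x+h/t)-v(h/t)}\leq\norm x+D$, so letting $t\to0$ in (\ref{eqn:hyers}) gives $\norm{v(x+h)-v(x)-Th}\leq D$. That is, $b\leq D$.
\end{proof}

\end{document}
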